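\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{define}[proposition]{Definition}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\JJ}{\mathbb J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\spin}{\operatorname{JSpin}}
\newcommand{\sym}{\operatorname{Sym}}

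\title{Primitive proper Jordan schemes exist.\\ Flags, tournaments, spin factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Jordan scheme is a coloring of a complete graph whose adjacency matrices, together with the identity matrix, span an algebra with respect to the product $A*B=\frac12(AB+BA)$. It is proper if it is not the symmetrization of an association scheme, and primitive if every color class is a connected graph. Klin, Muzychuk and Reichard found the first proper Jordan schemes in 2019 and raised the problem of finding a primitive one.

This problem is solved here. For every projective plane of order $q$ and every $k\equiv1\pmod4$, $k\ge5$, we construct a primitive proper Jordan scheme of order $\bigl((q+1)(q^2+q+1)\bigr)^{2k}$, whose rank depends only on $k$. For a Desarguesian plane its automorphism group is primitive. For $k\ge9$ no non-proper scheme has the same intersection numbers.

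The adjacency algebras of these schemes are decomposed into simple ideals, and every spin factor appears among them. It follows that the Albert algebra is the only simple formally real Jordan algebra which is not a component of a Jordan scheme.
\end{abstract}

\section{Introduction}

The product of two symmetric matrices need not be symmetric, but their \emph{Jordan product}
\[
A*B=\tfrac12(AB+BA)
\]
always is. If this product replaces the usual one in the definition of a symmetric association scheme (AS), the result is called a \emph{Jordan scheme}. The idea is due to Shah \cite{Sha59}, and the name to Cameron \cite{Cam03}. Merging every relation of an arbitrary AS with its transpose gives a Jordan scheme. Those which cannot be obtained in this way are called \emph{proper}, and Cameron asked whether there are any.

Klin, Muzychuk and Reichard \cite{KMR19} proved that there are infinitely many. Further constructions appear in \cite{MRK22,HY25,MPW26,Sud26}. Each of these examples has a disconnected non-reflexive basic graph, which is used in its construction. A Jordan scheme without such a graph is called \emph{primitive}. The existence of a primitive proper Jordan scheme is listed as an open problem in the concluding discussion of \cite{KMR19}, and to our knowledge it has remained open.

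Our main result, Theorem~\ref{thm:main}, solves this problem. To a projective plane $\Pi$ of order $q\ge2$ and an integer $k\equiv1\pmod4$, $k\ge5$, we attach a Jordan scheme $J_k(\Pi)$ whose vertices are the $2k$-tuples of flags of $\Pi$. It is always primitive and proper. Its rank does not depend on $q$, and equals $20080$ for $k=5$. If $\Pi$ is Desarguesian, then even the automorphism group of $J_k(\Pi)$ is primitive. If $k\ge9$, then properness is forced by the intersection numbers alone.

The same schemes show which simple Jordan algebras can be components of a Jordan scheme. Hanaki and Yoshikawa \cite{HY25} found the first components of non-Hermitian type, the spin factors $\spin_4$ and $\spin_8$, and proved that their method gives no further proper schemes. The algebra of $J_k(\Pi)$ has a component $\spin_s$ for every $s$ with $2\le s\le(k-1)/2$. This leads to the complete list in Corollary~\ref{cor:components}.

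Section~\ref{sec:prelim} fixes the terminology and provides two tests for properness. Section~\ref{sec:flags} recalls the AS on the flags of a plane. In Section~\ref{sec:pairs} we find, on pairs of flags, three spaces of matrices which anticommute like the Pauli matrices. Section~\ref{sec:glance} shows in the smallest case how they are combined, and Section~\ref{sec:general} gives the general construction. Primitivity is proved in Section~\ref{sec:primitive}, the algebra is decomposed in Section~\ref{sec:algebra}, and properness is proved in Section~\ref{sec:proper}. The results are collected in Section~\ref{sec:series}. The last two sections deal with earlier work and with the questions left open. No proof depends on a computer.

\section{Jordan schemes: Basic definitions and simple facts}\label{sec:prelim}

All matrices are real, and a binary relation is identified with its adjacency matrix. The identity and all-one matrices are $\II$ and $\JJ$, and $A\circ B$ is the Schur--Hadamard (entrywise) product. Standard facts about AS's are taken from \cite{BI84,BCN89}.

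A \emph{coherent algebra} is a space $\cW$ of matrices indexed by a finite set $\Omega$ which contains $\II,\JJ$ and is closed under transposition, the usual product and $\circ$. Its \emph{symmetrization} $\sym(\cW)$ is the subspace of its symmetric matrices.

A \emph{coherent Jordan algebra} is a space $\cJ$ of symmetric matrices which contains $\II,\JJ$ and is closed under $*$ and $\circ$. It has a unique basis of $(0,1)$-matrices with sum $\JJ$, the \emph{basic relations} or \emph{basic graphs}. If all matrices of $\cJ$ have constant diagonal, then $\II$ is a basic relation, and the basic relations form a \emph{Jordan scheme} with \emph{adjacency algebra} $\cJ$. Thus all Jordan schemes in this text are symmetric. The \emph{order} of the scheme is $|\Omega|$, its \emph{rank} is $\dim\cJ$, and its \emph{intersection numbers} are the structure constants of $*$ in this basis. Its \emph{automorphisms} are the permutations of $\Omega$ which preserve each basic relation.

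\begin{define}
A Jordan scheme with adjacency algebra $\cJ$ is \emph{proper} if $\cJ\ne\sym(\cW)$ for every coherent algebra $\cW$. It is \emph{primitive} if every basic graph other than $\II$ is connected.
\end{define}

The \emph{spin factor} $\spin_s$ is the Jordan algebra with basis $e,\gamma_1,\dots,\gamma_s$, where $e$ is the unit and $\gamma_i*\gamma_j=\delta_{ij}e$. It is simple for $s\ge2$. We have $\spin_1\cong\R\oplus\R$, and $\spin_2$ is isomorphic to the algebra of symmetric matrices of order $2$.

Part (a) of the next lemma is a slight variation of a lemma of Suda \cite{Sud26}. Part (b) is the classical argument with tetrads, cf.\ \cite{Coh54}.

\begin{lemma}\label{lem:tests}
Let $\cW$ be a coherent algebra.
\begin{enumerate}
\item If $A,B\in\sym(\cW)$ and $D=AB$ is antisymmetric, then $D\circ D\in\sym(\cW)$.
\item The Jordan algebra $\sym(\cW)$ has no ideal isomorphic to $\spin_4$.
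\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the matrix $D\circ D$ lies in $\cW$ and is symmetric.

For (b), let $e,\gamma_1,\dots,\gamma_4$ be a basis of such an ideal, as above. The matrices $\gamma_i$ pairwise anticommute and $\gamma_i^2=e$. In particular $e$ commutes with $\gamma_i$, so $e\gamma_i=e*\gamma_i=\gamma_i$. Put $t=\gamma_1\gamma_2\gamma_3\gamma_4\in\cW$. Reversing four factors is an even permutation, so $t$ is symmetric. Hence $t=e*t$ belongs to the ideal, say $t=\alpha e+\sum_i\alpha_i\gamma_i$. Since $t$ anticommutes with each $\gamma_i$, we get $0=t*\gamma_i=\alpha\gamma_i+\alpha_ie$ for all $i$, and so $t=0$. This contradicts $tt^T=e$.
\end{proof}

\section{The non-commutative rank 6 AS on the flags of a plane}\label{sec:flags}

Let $\Pi$ be a projective plane of order $q\ge2$, and let $\Phi$ be the set of its $(q+1)(q^2+q+1)$ flags. Two distinct flags are in the relation $P$ if they share a point, and in the relation $L$ if they share a line. It is classical, see \cite{Hig75}, that
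\begin{equation}\label{eq:six}
\II,\quad P,\quad L,\quad PL,\quad LP,\quad PLP=LPL
\end{equation}
are the basic relations of an AS with valencies $1,q,q,q^2,q^2,q^3$, and that
\[
P^2=(q-1)P+q\II,\qquad L^2=(q-1)L+q\II .
\]
For distinct flags $(p,\ell)$ and $(p',\ell')$ outside $P$ and $L$, the last three relations in \eqref{eq:six} correspond to the cases $p\in\ell'$, $p'\in\ell$, and neither.

Let $\cA$ be the adjacency algebra of this AS. We use the following basis of it:
\[
B_0=\II,\quad B_1=P+L,\quad B_2=PL+LP,\quad B_3=PLP,\qquad U=P-L,\quad V=PL-LP .
\]
The matrix $V$ is antisymmetric and the other five are symmetric. The matrices $U$ and $V$ are obtained by attaching signs to the entries of $B_1$ and $B_2$, respectively. The relations above give
\begin{equation}\label{eq:drg}
\begin{gathered}
B_1^2=2qB_0+(q-1)B_1+B_2,\qquad B_1B_2=qB_1+(q-1)B_2+2B_3,\\
B_1B_3=qB_2+2(q-1)B_3 .
\end{gathered}
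\end{equation}
So $\cB=\langle B_0,B_1,B_2,B_3\rangle$ is the Bose--Mesner algebra of a distance regular graph, the line graph of the incidence graph of $\Pi$. Denote its primitive idempotents by $E_0,E_+,E_-,E_\infty$, where $E_0=\JJ/|\Phi|$. The eigenvalue $\theta_a(\alpha)$ of $B_a$ on $E_\alpha$ is found from \eqref{eq:drg}:
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
&B_0&B_1&B_2&B_3\\ \hline
E_0&1&2q&2q^2&q^3\\
E_\pm&1&q-1\pm\sqrt q&-q\pm(q-1)\sqrt q&\mp q\sqrt q\\
E_\infty&1&-2&2&-1
\end{array}
\end{equation}
As in every symmetric AS,
\begin{equation}\label{eq:entries}
E_\alpha=\frac{\operatorname{rank}E_\alpha}{|\Phi|}\sum_{a=0}^3\frac{\theta_a(\alpha)}{\theta_a(0)}B_a .
\end{equation}
Put $c=q^2+q+1$, $u=U/\sqrt c$, $e=E_++E_-$ and $z=E_+-E_-$.

\begin{proposition}\label{prop:flags}
\begin{enumerate}
\item The graphs $B_1,B_2,B_3$ are connected.
\item $u^2=e$, $u=eue$ and $uE_\pm=E_\mp u$.
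\item $V=\sqrt{qc}\;uz$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:table}, the valency of each of the three graphs is a simple eigenvalue. This proves (a).

Next, $U^2=P^2+L^2-B_2=2qB_0+(q-1)B_1-B_2$. By \eqref{eq:table} this matrix has the eigenvalue $c$ on $E_\pm$, and the eigenvalue $0$ on $E_0$ and $E_\infty$. So $u^2=e$, and $u=eue$ because $u$ is symmetric. Let $G=B_1-(q-1)\II$. From $P^2-L^2=(q-1)U$ we obtain $UG=V$ and $GU=-V$. Since $Ge=eG=\sqrt q\,z$, it follows that $V=\sqrt q\,Uz=-\sqrt q\,zU$. This gives (c) and $uz=-zu$. The latter is the last claim of (b), as $E_\pm=(e\pm z)/2$.
\end{proof}

\section{Pairs of flags: Three anticommuting spaces}\label{sec:pairs}

The matrices in this section are indexed by $\Phi\times\Phi$. Let $\cC$ be the space of symmetric tensors in $\cB\otimes\cB$. It is the Bose--Mesner algebra of an AS of rank $10$, with basic relations
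\[
C_{aa}=B_a\otimes B_a,\qquad C_{ab}=B_a\otimes B_b+B_b\otimes B_a\quad(0\le a<b\le3).
\]
Its primitive idempotents are
\[
E_{\alpha\alpha}=E_\alpha\otimes E_\alpha,\qquad E_{\alpha\beta}=E_\alpha\otimes E_\beta+E_\beta\otimes E_\alpha\quad(\alpha<\beta),
\]
where the symbols are ordered as $0,+,-,\infty$. We call the ten indices $ab$ \emph{relation letters}, and the ten indices $\alpha\beta$ \emph{spectral letters}. A letter is \emph{double} if its two symbols coincide, and \emph{mixed} otherwise. There are six mixed letters of each kind. The spectral letter $+-$ is denoted by $\sigma$.

For mixed letters put
\[
N_{ab}=B_a\otimes B_b-B_b\otimes B_a,\qquad \zeta_{\alpha\beta}=E_\alpha\otimes E_\beta-E_\beta\otimes E_\alpha .
\]
Each of these two families is a basis of the space of skew tensors in $\cB\otimes\cB$. Let $S=U\otimes V-V\otimes U$.

\begin{define}
The spaces $\cX,\cY,\cZ$, of dimensions $2,1,6$, are
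\[
\cX=\langle U\otimes U,\ V\otimes V\rangle,\qquad \cY=\langle S\rangle,\qquad \cZ=\langle N_{ab}\mid a<b\rangle .
\]
\end{define}

The sum $\cC+\cX+\cY+\cZ$ is direct, because $B_0,\dots,B_3,U,V$ are linearly independent. The matrices of $\cX$ and $\cZ$ are symmetric, while $S$ is antisymmetric.

\begin{proposition}\label{prop:schur}
Let $\cM$ be one of $\cX,\cY,\cZ$.
\begin{enumerate}
\item $\cC\circ\cM\subseteq\cM$ and $\cM\circ\cM\subseteq\cC$. The matrices of $\cM$ have zero diagonal.
\item $\cX\circ\cY=\cX\circ\cZ=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The matrices $U\otimes U$, $V\otimes V$, $S$ and $N_{ab}$ are obtained by attaching signs to the entries of $C_{11}$, $C_{22}$, $C_{12}$ and $C_{ab}$ ($a<b$), respectively. Both claims follow.
\end{proof}

For the usual product another basis is more convenient. Put
\[
f=E_\sigma,\quad g=E_{++}+E_{--},\quad \zeta=\zeta_\sigma,\qquad x=(u\otimes u)f,\quad x'=(u\otimes u)g,\quad y=x\zeta .
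\]
We have $e\otimes e=f+g$, $z\otimes z=g-f$ and $z\otimes e-e\otimes z=2\zeta$. So Proposition~\ref{prop:flags} gives
\begin{equation}\label{eq:change}
U\otimes U=c\,(x+x'),\qquad V\otimes V=qc\,(x'-x),\qquad S=-2c\sqrt q\;y .
\end{equation}
Hence $\cX=\langle x,x'\rangle$ and $\cY=\langle y\rangle$. By Proposition~\ref{prop:flags}(b), the matrix $u\otimes u$ has square $f+g$, commutes with $f$ and $g$, anticommutes with $\zeta$, and satisfies $(u\otimes u)E_{++}=E_{--}(u\otimes u)$. Therefore, for every mixed spectral letter $\lambda$,
\begin{gather}
x=fxf,\qquad y=fyf,\qquad x'=gx'g,\qquad \zeta_\lambda=E_\lambda\zeta_\lambda E_\lambda,\label{eq:blocks}\\
x^2=f,\qquad y^2=-f,\qquad x'^2=g,\qquad \zeta_\lambda^2=E_\lambda,\label{eq:squares}\\
x\zeta=-\zeta x=y,\qquad xy=-yx=\zeta,\qquad y\zeta=-\zeta y=x,\label{eq:pauli}\\
x'E_{++}=E_{--}x',\qquad x'E_{--}=E_{++}x'.\label{eq:swap}
\end{gather}

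\begin{proposition}\label{prop:mult}
\begin{enumerate}
\item If $\cM$ is one of $\cX,\cY,\cZ$, then $\cM\cM\subseteq\cC$.
\item Two matrices from the same one of these three spaces commute. Two matrices from different spaces anticommute.
\item The matrices of $\cC$ commute with those of $\cY$ and $\cZ$. Moreover, $\cC\cY\subseteq\cY$ and $\cC\cZ\subseteq\cZ$.
\item $\cC*\cX\subseteq\cX$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the basis matrices $x,x',y,\zeta_\lambda$. By \eqref{eq:blocks}, the product of two distinct ones is zero unless both belong to $\{x,y,\zeta\}$. So (a) and (b) follow from \eqref{eq:squares} and \eqref{eq:pauli}.

Again by \eqref{eq:blocks}, a primitive idempotent of $\cC$ multiplies each of $x,y,\zeta_\lambda$ by $0$ or by $1$, and by the same number on both sides. This proves (c) and $\cC*x\subseteq\cX$. Finally, \eqref{eq:swap} gives $E_{++}*x'=E_{--}*x'=x'/2$, and the other primitive idempotents annihilate $x'$.
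\end{proof}

\section{Five pairs of flags: An initial glance}\label{sec:glance}

Consider the following five spaces of matrices indexed by $(\Phi\times\Phi)^5$:
\[
\begin{array}{c}
\cX\otimes\cY\otimes\cY\otimes\cZ\otimes\cZ\\
\cZ\otimes\cX\otimes\cY\otimes\cY\otimes\cZ\\
\cZ\otimes\cZ\otimes\cX\otimes\cY\otimes\cY\\
\cY\otimes\cZ\otimes\cZ\otimes\cX\otimes\cY\\
\cY\otimes\cY\otimes\cZ\otimes\cZ\otimes\cX
\end{array}
\]
Every row contains $\cY$ twice, so its matrices are symmetric. Two rows differ in three or five places, so their matrices anticommute. Every column contains $\cX$ only once, so different rows have disjoint supports. Thus both products, $*$ and $\circ$, vanish between different rows, and we may add all five spaces to $\cC^{\otimes5}$ without generating anything new.

The Jordan scheme obtained in this way is imprimitive, since it distinguishes the five positions. But the array is invariant under cyclic shifts, and passing to the invariant matrices removes the distinction. We now carry this out in general.

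\section{General formulation of the construction}\label{sec:general}

From now on $k=2h+1$, where $h\ge2$ is even. Let $\Omega=(\Phi\times\Phi)^k$. The $k$ factors $\Phi\times\Phi$ are called \emph{positions} and are indexed by $\mathbb Z_k$. The $2k$ factors $\Phi$ are called \emph{coordinates}.

For $j\in\mathbb Z_k$ let $O_j=\{j+1,\dots,j+h\}$. These sets are the out-neighborhoods of a regular tournament: for $j\ne l$ exactly one of $l\in O_j$ and $j\in O_l$ holds. Define
\[
\cM_j=\bigotimes_{i\in\mathbb Z_k}\cM_{j,i},\qquad
\cM_{j,i}=\begin{cases}\cX&\text{if }i=j,\\ \cY&\text{if }i\in O_j,\\ \cZ&\text{otherwise,}\end{cases}
\]
and
\[
\cK=\cC^{\otimes k}\oplus\cM_0\oplus\dots\oplus\cM_{k-1}.
\]
This sum is direct because the sum of $\cC,\cX,\cY,\cZ$ is.

\begin{proposition}\label{prop:K}
\begin{enumerate}
\item For $j\ne l$ we have $\cM_j\circ\cM_l=0$, and the matrices of $\cM_j$ anticommute with those of $\cM_l$.
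\item $\cK$ is the adjacency algebra of a Jordan scheme.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In position $j$ the space $\cM_j$ has the factor $\cX$, while $\cM_l$ has $\cY$ or $\cZ$. Proposition~\ref{prop:schur}(b) gives $\cM_j\circ\cM_l=0$.

By Proposition~\ref{prop:mult}(b), it remains to show that $\cM_{j,i}\ne\cM_{l,i}$ for an odd number of positions $i$. This inequality holds for $i=j$ and for $i=l$. For any other $i$ it holds if and only if $i$ lies in the symmetric difference of $O_j$ and $O_l$. The symmetric difference has even size, since $|O_j|=|O_l|$, and it contains exactly one of $j,l$. So the total number is odd.

(b) The space $\cC^{\otimes k}$ is a Bose--Mesner algebra. In particular it contains $\II$ and $\JJ$ and is closed under both products. The matrices of $\cM_j$ have zero diagonal, and they are symmetric because the antisymmetric factor $S$ occurs an even number $h$ of times. Propositions~\ref{prop:schur}(a) and~\ref{prop:mult}(a), applied in each position, give
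\[
\cC^{\otimes k}\circ\cM_j\subseteq\cM_j,\qquad \cM_j\circ\cM_j\subseteq\cC^{\otimes k},\qquad \cM_j*\cM_j\subseteq\cC^{\otimes k}.
\]
Both products of $\cM_j$ with $\cM_l$, $l\ne j$, vanish by (a).

Finally, let $A=\bigotimes_iA_i\in\cC^{\otimes k}$ and $M=\bigotimes_iM_i\in\cM_j$. By Proposition~\ref{prop:mult}(c), $A_i$ commutes with $M_i$ for all $i\ne j$. Hence $A*M$ is the tensor product of $A_j*M_j$ in position $j$ and of $A_iM_i$ in the other positions. It lies in $\cM_j$ by Proposition~\ref{prop:mult}(c),(d).
\end{proof}

Let $\rho$ be the linear map which moves each tensor factor from position $i$ to position $i+1$. It is conjugation by a permutation of $\Omega$, so it preserves both products. It maps $\cC^{\otimes k}$ to itself and $\cM_j$ to $\cM_{j+1}$. Therefore
\[
\cJ=\{A\in\cK\mid\rho(A)=A\}
\]
is again the adjacency algebra of a Jordan scheme.

\begin{define}
The Jordan scheme on $\Omega$ with adjacency algebra $\cJ$ is denoted by $J_k(\Pi)$.
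\end{define}

Let us describe its colors. For a word $r=(r_0,\dots,r_{k-1})$ of relation letters put $C_r=\bigotimes_iC_{r_i}$. The set $[r]$ of the cyclic shifts of $r$ is a \emph{necklace}, and we write $C_{[r]}=\sum_{r'\in[r]}C_{r'}$. Call $r$ \emph{special} if
\[
r_0\in\{11,22\},\qquad r_1=\dots=r_h=12,\qquad r_{h+1},\dots,r_{2h}\text{ are mixed}.
\]
For such a word let
\[
M_r=T\otimes S^{\otimes h}\otimes N_{r_{h+1}}\otimes\dots\otimes N_{r_{2h}},
\]
where $T=U\otimes U$ if $r_0=11$, and $T=V\otimes V$ if $r_0=22$. These $2\cdot6^h$ matrices form a basis of $\cM_0$.

\begin{proposition}\label{prop:colors}
\begin{enumerate}
\item The basic relations of $J_k(\Pi)$ are the matrices $C_{[r]}$ for the necklaces without a special word, and the matrices
\[
\tfrac12\Bigl(C_{[r]}\pm\sum_{j\in\mathbb Z_k}\rho^j(M_r)\Bigr)
\]
for the special words $r$.
\item If a word $r$ has at least two double letters, then $C_{[r]}$ is a basic relation.
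\item The rank of $J_k(\Pi)$ is
\begin{equation}\label{eq:rank}
\frac1k\sum_{d\mid k}\varphi(d)\,10^{k/d}+2\cdot6^h ,
\end{equation}
where $\varphi$ is Euler's function.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\rho$ permutes the basis of $\cK$ formed by the matrices $C_r$ and $\rho^j(M_r)$. So the orbit sums form a basis of $\cJ$. A special word has exactly one double letter, and this letter is in position $0$. Hence its $k$ shifts are distinct, and distinct special words belong to distinct necklaces. Since $M_r$ is obtained by attaching signs to $C_r$, the sum $\sum_j\rho^j(M_r)$ is obtained by attaching signs to $C_{[r]}$. The matrices listed in (a) are therefore $(0,1)$-matrices with sum $\JJ$ which form a basis of $\cJ$. This proves (a) and (b). The first term in \eqref{eq:rank} is the number of necklaces, so (c) follows.
\end{proof}

\section{$J_k(\Pi)$ is primitive}\label{sec:primitive}

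By a \emph{product relation} we mean a relation $Q_1\otimes\dots\otimes Q_{2k}$ on $\Omega=\Phi^{2k}$, where each $Q_t$ is one of the six relations \eqref{eq:six}. Product relations partition $\Omega^2$. Since $\cJ\subseteq\cA^{\otimes2k}$, every basic relation of $J_k(\Pi)$ is a union of product relations.

For $a\in\{1,2,3\}$ let $\Delta_a$ be the graph on $\Omega$ in which two vertices are adjacent if they differ in exactly one coordinate and are $B_a$-related there. This is the $2k$-th Cartesian power of $B_a$, so it is connected by Proposition~\ref{prop:flags}(a). Also $\Delta_a=C_{[r]}$ for $r=(0a,00,\dots,00)$, so $\Delta_a$ is a basic graph of $J_k(\Pi)$ by Proposition~\ref{prop:colors}(b).

\begin{lemma}\label{lem:one}
Let $\Theta\ne\II$ be an equivalence relation on $\Omega$ which is a union of product relations. Then $\Theta$ contains a product relation with exactly one factor different from $\II$.
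\end{lemma}

\begin{proof}
Choose a product relation $Q\subseteq\Theta$ and a coordinate $t$ with $Q_t\ne\II$. The valency of $Q_t$ is at least $q\ge2$. So a vertex has two $Q$-neighbors which differ in the coordinate $t$ only. These two neighbors are $\Theta$-equivalent, and the product relation containing this pair is as required.
\end{proof}

\begin{proposition}\label{prop:primitive}
\begin{enumerate}
\item The scheme $J_k(\Pi)$ is primitive.
\item If $\Pi=PG(2,q)$, then the automorphism group of $J_k(\Pi)$ acts primitively on $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $A\ne\II$ be a basic graph, and let $\Theta$ be the relation of lying in the same connected component of $A$. It is the support of $(\II+A)^{|\Omega|}$. A Jordan algebra of matrices is closed under taking powers, so $\Theta$ is a union of basic relations. By Lemma~\ref{lem:one}, $\Theta$ meets some $\Delta_a$, and hence contains it. As $\Delta_a$ is connected, $\Theta=\Omega^2$.

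(b) The 2-orbits of $PGL(3,q)$ on $\Phi$ are the six relations \eqref{eq:six}, by the Bruhat decomposition. So the 2-orbits of $PGL(3,q)^{2k}$ on $\Omega$ are the product relations, and this transitive group consists of automorphisms of $J_k(\Pi)$. There are three further kinds of automorphisms.
\begin{itemize}
\item A polarity of $\Pi$ permutes the flags and interchanges $P$ and $L$. It fixes each $B_a$ and changes the signs of $U$ and $V$. When applied to both coordinates of one position, it fixes every matrix of $\cC,\cX,\cY,\cZ$, and so of $\cK$.
\item Interchanging the two coordinates of a position fixes the matrices of $\cC$ and $\cX$, and changes the sign of those of $\cY$ and $\cZ$. When done in all positions at once, it acts on $\cM_j$ as $(-1)^{2h}=1$.
\item The cyclic shift of the positions fixes every matrix of $\cJ$ by definition.
\end{itemize}
Let $\Theta\ne\II$ be an equivalence relation invariant under all these automorphisms. By Lemma~\ref{lem:one} it contains a product relation with only one factor $Q_t\ne\II$. The union of $Q_t$ and its image under a polarity is some $B_a$. So, by the first item, $\Theta$ contains the relation with $B_a$ in coordinate $t$ and $\II$ elsewhere. The automorphisms of the last two items generate a group which is transitive on the coordinates. Hence $\Delta_a\subseteq\Theta$, and $\Theta=\Omega^2$.
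\end{proof}

\section{The simple ideals of the adjacency algebra}\label{sec:algebra}

The primitive idempotents of $\cC^{\otimes k}$ are the matrices $E_w=\bigotimes_iE_{w_i}$, where $w$ is a word of $k$ spectral letters. Call a position $j$ \emph{active} for $w$ if all letters of $w$ are mixed and
\[
w_j=w_{j+1}=\dots=w_{j+h}=\sigma .
\]
Let $s(w)$ be the number of active positions. If $j$ is active for $w$, let $\gamma_{j,w}\in\cM_j$ be the tensor product of $x$ in position $j$, of $y$ in the positions of $O_j$, and of $\zeta_{w_i}$ in the remaining positions $i$. Let $\gamma'_{j,w}$ be the same product with $x'$ in place of $x$. For fixed $j$ the matrices $\gamma_{j,w}$ and $\gamma'_{j,w}$ form a basis of $\cM_j$.

\begin{proposition}\label{prop:structure}
Put $m_h=5$, and $m_s=25\cdot6^{h-1-s}$ for $2\le s<h$. Then, for some $m$,
\[
\cJ\cong\R^m\oplus(\spin_2)^{6^h}\oplus\bigoplus_{s=2}^h(\spin_s)^{m_s},
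\]
where the exponents denote the numbers of direct summands.
\end{proposition}

\begin{proof}
We first decompose $\cK$. By \eqref{eq:blocks} and \eqref{eq:squares}, and because $h$ is even,
\[
\gamma_{j,w}=E_w\gamma_{j,w}E_w,\qquad \gamma_{j,w}^2=E_w .
\]
For different $j$ these matrices anticommute, by Proposition~\ref{prop:K}(a). So for $s(w)\ge1$ the space
\[
\cK_w=\langle E_w,\ \gamma_{j,w}\mid j\text{ is active for }w\rangle
\]
is a Jordan algebra isomorphic to $\spin_{s(w)}$.

Next let $j$ be active for $w$, and let $w',w''$ be obtained from $w$ by replacing $w_j$ with $++$ and $--$, respectively. By \eqref{eq:blocks}, \eqref{eq:squares} and \eqref{eq:swap}, the matrix $\gamma'_{j,w}$ has square $E_{w'}+E_{w''}$, is unchanged by multiplication with this idempotent on either side, and anticommutes with $E_{w'}-E_{w''}$. Hence
\[
\cK'_{j,w}=\langle E_{w'},\ E_{w''},\ \gamma'_{j,w}\rangle\cong\spin_2 .
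\]
Each of $w',w''$ has exactly one double letter, and so determines $j$ and $w$. Thus no primitive idempotent of $\cC^{\otimes k}$ lies in two of the algebras $\cK_w$, $\cK'_{j,w}$. It follows that $\cK$ is the direct sum of these algebras and of the lines spanned by the remaining primitive idempotents. Distinct summands have orthogonal units, so they annihilate each other.

The map $\rho$ permutes the summands, and $\cJ$ is the direct sum, over the orbits, of the subalgebras of fixed elements. An orbit of length $k$ contributes one copy of any of its members. An orbit of lines, of any length, contributes $\R$. The algebras $\cK'_{j,w}$ form $6^h$ orbits of length $k$.

For $w=(\sigma,\dots,\sigma)$ the fixed subalgebra of $\cK_w$ is $\langle E_w,\sum_j\gamma_{j,w}\rangle\cong\R\oplus\R$. Any other word $w$ with $s=s(w)\ge1$, read cyclically, has a unique maximal run of more than $h$ letters $\sigma$. This run has length $h+s\le k-1$. So $s\le h$, and the orbit of $\cK_w$ has length $k$. Such an orbit is determined by the $h+1-s$ letters following the run. These are arbitrary mixed letters, except that the first and the last of them differ from $\sigma$. For $s\ge2$ this gives $m_s$ orbits. The orbits with $s=1$ contribute copies of $\spin_1\cong\R\oplus\R$.
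\end{proof}

\section{$J_k(\Pi)$ is a proper Jordan scheme}\label{sec:proper}

\begin{proposition}\label{prop:nine}
If $k\ge9$, then every Jordan scheme with the same intersection numbers as $J_k(\Pi)$ is proper.
\end{proposition}

\begin{proof}
The adjacency algebra of such a scheme is isomorphic to $\cJ$. Since $h\ge4$, it has an ideal $\spin_4$ by Proposition~\ref{prop:structure}. Now apply Lemma~\ref{lem:tests}(b).
\end{proof}

For $k=5$ the only spin factor available is $\spin_2$, and we have to look at the entries of a product.

\begin{proposition}\label{prop:five}
The scheme $J_5(\Pi)$ is proper.
\end{proposition}

\begin{proof}
Let $\lambda$ be the spectral letter $0\infty$, and let $w=(\sigma,\sigma,\sigma,\sigma,\lambda)$. The active positions are $0$ and $1$, with
\[
\gamma_{0,w}=x\otimes y\otimes y\otimes\zeta\otimes\zeta_\lambda,\qquad
\gamma_{1,w}=\zeta\otimes x\otimes y\otimes y\otimes\zeta_\lambda .
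\]
The matrices $\Gamma_j=\sum_{a\in\mathbb Z_5}\rho^a(\gamma_{j,w})$, $j=0,1$, belong to $\cJ$. The five shifts of $E_w$ are pairwise orthogonal. So \eqref{eq:squares} and \eqref{eq:pauli} give
\[
D:=-\Gamma_0\Gamma_1=\sum_{a\in\mathbb Z_5}\rho^a(D_0),\qquad D_0=y\otimes\zeta\otimes f\otimes x\otimes E_\lambda .
\]
The matrix $D$ is antisymmetric. By Lemma~\ref{lem:tests}(a) it suffices to show that $D\circ D\notin\cJ$.

Take $r=(12,12,01,11,11)$. By Proposition~\ref{prop:colors}(b), the relation $C_r$ lies inside one basic relation of $J_5(\Pi)$. We show that $D\circ D$ is not constant on $C_r$.

The matrix $\rho^a(D_0)$ has the factor $y$ in position $a$, and the support of $y$ is $C_{12}$. So only $D_0$ and $\rho(D_0)=E_\lambda\otimes y\otimes\zeta\otimes f\otimes x$ contribute to $D\circ C_r$. By \eqref{eq:change}, $y\circ C_{12}$ and $x\circ C_{11}$ are non-zero multiples of $S$ and of $U\otimes U$, respectively. By \eqref{eq:entries}, $\zeta\circ C_{ab}$ is a multiple of $N_{ab}$, while $f\circ C_{ab}$ and $E_\lambda\circ C_{ab}$ are multiples of $C_{ab}$. Up to positive factors, the six coefficients that we need are the following numbers, computed from \eqref{eq:table}:
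\[
\begin{array}{l|l}
\zeta\circ C_{01}&\theta_1(-)-\theta_1(+)=-2\sqrt q\\[2pt]
\zeta\circ C_{12}&\theta_1(+)\theta_2(-)-\theta_1(-)\theta_2(+)=-2\sqrt q\,(q^2-q+1)\\[2pt]
f\circ C_{01}&\theta_1(+)+\theta_1(-)=2(q-1)\\[2pt]
f\circ C_{11}&\theta_1(+)\theta_1(-)=q^2-3q+1\\[2pt]
E_\lambda\circ C_{11}&\theta_1(\infty)/\theta_1(0)=-1/q\\[2pt]
E_\lambda\circ C_{12}&\theta_1(\infty)/\theta_1(0)+\theta_2(\infty)/\theta_2(0)=(1-q)/q^2
\end{array}
\]
None of them vanishes for an integer $q\ge2$. Thus $D\circ C_r=\alpha H_0+\beta H_1$ with $\alpha\beta\ne0$, where
\begin{align*}
H_0&=S\otimes N_{12}\otimes C_{01}\otimes(U\otimes U)\otimes C_{11},\\
H_1&=C_{12}\otimes S\otimes N_{01}\otimes C_{11}\otimes(U\otimes U).
\end{align*}
All entries of $H_0$ and $H_1$ on $C_r$ are $\pm1$. The first tensor factor of $H_0\circ H_1$ is $S$, which takes both signs on $C_{12}$. Therefore $H_0\circ H_1$ takes both signs on $C_r$. So $D\circ D$ takes on $C_r$ the two different values $(\alpha+\beta)^2$ and $(\alpha-\beta)^2$.
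\end{proof}

\section{Infinite series of primitive proper Jordan schemes}\label{sec:series}

\begin{theorem}\label{thm:main}
Let $\Pi$ be a projective plane of order $q\ge2$, and let $k\equiv1\pmod4$, $k\ge5$. Then $J_k(\Pi)$ is a primitive proper Jordan scheme of order
\[
\bigl((q+1)(q^2+q+1)\bigr)^{2k},
\]
whose rank is given by \eqref{eq:rank} with $h=(k-1)/2$. Moreover:
\begin{enumerate}
\item its adjacency algebra has a simple ideal $\spin_s$ for every $s$ with $2\le s\le(k-1)/2$;
\item if $k\ge9$, no non-proper Jordan scheme has the same intersection numbers;
\item if $\Pi$ is Desarguesian, its automorphism group is primitive.
\end{enumerate}
\end{theorem}

\begin{proof}
The scheme and its rank were obtained in Section~\ref{sec:general}. Primitivity and (c) are Proposition~\ref{prop:primitive}, and (a) is part of Proposition~\ref{prop:structure}. Properness and (b) follow from Propositions~\ref{prop:nine} and~\ref{prop:five}.
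\end{proof}

\begin{corollary}
There are infinitely many primitive proper Jordan schemes of rank $20080$.
\end{corollary}

\begin{proof}
Take $k=5$ and $\Pi=PG(2,q)$, where $q$ runs through the prime powers. The rank is $(10^5+4\cdot10)/5+2\cdot6^2=20080$.
\end{proof}

The adjacency algebra of a Jordan scheme consists of real symmetric matrices, so it is formally real. By \cite{JNW34} it is a direct sum of simple ideals, and a finite-dimensional simple formally real Jordan algebra is one of the following:
\begin{itemize}
\item the field $\R$;
\item a spin factor $\spin_s$, $s\ge2$;
\item the algebra $H_d(\mathbb D)$ of Hermitian matrices of order $d\ge3$ over $\mathbb D\in\{\R,\mathbb C,\mathbb H\}$;
\item the Albert algebra $H_3(\mathbb O)$.
\end{itemize}

\begin{corollary}\label{cor:components}
A finite-dimensional simple formally real Jordan algebra is isomorphic to an ideal of the adjacency algebra of some Jordan scheme if and only if it is not the Albert algebra.
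\end{corollary}

\begin{proof}
The Albert algebra has no faithful representation by matrices with the Jordan product \cite{Alb34}, so it is excluded, as was remarked in \cite{HY25}. The ideal $\langle\JJ\rangle\cong\R$ is always present. The spin factors are supplied by Theorem~\ref{thm:main}(a).

The Hermitian algebras come from groups. For $\mathbb D=\R,\mathbb C,\mathbb H$ let $K$ be the trivial group, the cyclic group of order $3$ and the quaternion group, respectively. Then $\R K$ has an ideal $\mathbb D$, on which inversion in $K$ induces conjugation. The standard orthogonal representation of the symmetric group $S_{d+1}$ gives an ideal $M_d(\R)$ of $\R S_{d+1}$, on which inversion induces transposition. In the regular representation the group algebra of $S_{d+1}\times K$ is the adjacency algebra of an AS, and inversion becomes transposition. So the symmetrization of this AS has the ideal $H_d(\mathbb D)$.
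\end{proof}

\section{Historical remarks}

\subsection{Proper Jordan schemes}

The first infinite series, in \cite{KMR19}, is obtained by switching colors at one fiber of an antipodal cover of a complete graph. Properness is proved there by showing that the coherent closure, that is, the smallest coherent algebra containing the scheme, is not homogeneous. This argument does not apply to $J_k(\Pi)$, which is a merging of the AS formed by the product relations.

Muzychuk, Reichard and Klin \cite{MRK22} proved that a proper Jordan scheme has rank at least $5$. They also gave a prolific construction of rank $5$, which includes imprimitive schemes whose properness is forced by their parameters. Theorem~\ref{thm:main}(b) provides primitive schemes with this property. Suda \cite{Sud26} recently built schemes of rank $5$ on two copies of a cyclic group from a Singer difference set and a Paley graph. His test for properness is the one used in Proposition~\ref{prop:five}.

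The work closest to ours is that of Hanaki and Yoshikawa \cite{HY25}. Their schemes, of orders $16$ and $32$, also arise by splitting some relations according to the signs of anticommuting matrices. In their setting the relations which are split are very sparse, and the Hurwitz theorem bounds the number of these matrices. Thin Jordan schemes, in the wider sense which allows non-symmetric relations, were classified by Muzychuk, Pech and Woldar \cite{MPW26}. Ohisa and Yanagisawa \cite{OY26} determined their simple components, and the spin factors found there have bounded dimension.

\subsection{The ingredients of the construction}

The AS on flags is a basic example in the theory of generalized polygons \cite{Hig75}. The algebra $\cC$ is the extension of length $2$ of $\cB$ in the sense of Delsarte \cite{Del73}. Reaching primitivity by permuting the coordinates transitively imitates the product action of a wreath product \cite{DM96}.

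Building many anticommuting matrices as tensor products of a few is the idea of Jordan and Wigner \cite{JW28}. Their products are arranged along a linear order, which has no symmetry. We use a regular tournament in order to keep a transitive group on the positions. The additional property needed for a Jordan scheme is that different products have disjoint supports, and it comes from Proposition~\ref{prop:schur}(b).

\section{Concluding discussion}

\begin{itemize}
\item Our examples are large. The smallest one comes from the Fano plane and has order $21^{10}$. By Proposition~\ref{prop:structure} its adjacency algebra is $\R^{19957}\oplus(\spin_2)^{41}$. The smallest order of a primitive proper Jordan scheme is not determined here.

\item The route suggested in \cite{KMR19} toward a primitive example goes through feasible parameter sets of rank $5$. We do not know whether a primitive proper Jordan scheme of rank $5$ exists. The results of \cite{MRK22} and of this text place the smallest possible rank between $5$ and $20080$.

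\item In Corollary~\ref{cor:components} all spin factors are realized by primitive proper schemes, while the algebras $H_d(\mathbb D)$, $d\ge3$, are realized by non-proper ones. It would be interesting to find each of the latter in a primitive proper scheme as well.
\end{itemize}

\end{document}
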